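\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\N}{\mathrm{N}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof for Counting Hypergraphs with Large Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Spiro and Verstra\"ete~\cite{SV} proved that the number $\N_m^r(n,\ell)$ of $r$-uniform hypergraphs with $n$ labeled vertices, $m$ edges and girth larger than $\ell$ satisfies
\[ \N_m^r(n,\ell)\le \N_m^2(n,\ell)^{r-1+\lceil (r-2)/(\ell-2)\rceil}. \]
We give a short proof of this inequality. It keeps their encoding of a hypergraph by a list of graphs, but replaces their analysis of cycles and books in the shadow by a single walk. Combined with Shearer's inequality, the argument also removes the ceiling from the exponent whenever $r\ge \ell$, which confirms a conjecture of Spiro and Verstra\"ete in that range.
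\end{abstract}

\section{Introduction}

Let $H$ be an $r$-graph, that is, a hypergraph whose hyperedges all have size $r$. For $p\ge 2$, a \emph{Berge $p$-cycle} in $H$ consists of distinct vertices $v_1,\ldots,v_p$ and distinct hyperedges $e_1,\ldots,e_p$ such that $e_i$ contains $v_i$ and $v_{i+1}$, with indices taken modulo $p$. We say that $H$ has \emph{girth larger than $\ell$} if it has no Berge $p$-cycle with $2\le p\le \ell$. Among the $r$-graphs on $[n]=\{1,\ldots,n\}$ with exactly $m$ hyperedges, let $\N_m^r(n,\ell)$ count those of girth larger than $\ell$.

For graphs, strong upper bounds come from the container theorem of Morris and Saxton~\cite{MS} for even cycles. As shown in \cite[Theorem 1.1]{SV}, it implies that for $\ell\ge 3$ and $k=\lfloor \ell/2\rfloor$ there is a constant $c=c(\ell)$ with
\[ \N_m^2(n,\ell)\le e^{cm}(\log n)^{(k-1)m}\left(\frac{n^{1+1/k}}{m}\right)^{km} \]
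whenever $n$ is large and $m\ge n^{1+1/(2k-1)}(\log n)^2$. For hypergraphs, Balogh and Li~\cite{BL} used a reduction to graphs to show that $\sum_m \N_m^r(n,\ell)=2^{O(n^{1+1/k})}$.

\medskip

\begin{center}
{\sc 1.1 Reducing from $r$-graphs to graphs.}
\end{center}

Spiro and Verstra\"ete refined this reduction so that any bound for graphs with $m$ edges transfers to $r$-graphs. Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{SV}}]\label{thm:main}
If $\ell,r\ge 3$ and $m,n\ge 1$, then with $\lambda=\lceil (r-2)/(\ell-2)\rceil$ we have
\[ \N_m^r(n,\ell)\le \N_m^2(n,\ell)^{r-1+\lambda}. \]
\end{thm}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The only earlier proof we know of is the one in~\cite{SV}, and we take its starting point: list the vertices of each hyperedge in increasing order, choose $r-1+\lambda$ pairs of positions, and record the graph that appears in each chosen pair of positions. The work lies in showing that these graphs determine the $r$-graph.

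In~\cite{SV} the chosen pairs form a \emph{book}, a union of short cycles through a common edge, and the proof goes through the structure of the \emph{shadow}, the graph of all pairs covered by hyperedges. Each short cycle of the shadow is shown to lie in one hyperedge, by cutting it into runs covered by the same hyperedge and analyzing how hyperedges repeat among the runs. The cycles of a book are then merged into a common hyperedge, and finally the hyperedges are identified with the vertex sets of copies of the book.

We bypass these three steps. Our pairs form the path $1,2,\ldots,r$ together with $\lambda$ chords at its first vertex. If two $r$-graphs give the same graphs, we read a hyperedge of one from left to right, and find a short Berge cycle at the first place where it leaves a hyperedge of the other. The whole proof is in Section~\ref{sec:main}, and it uses no lemmas or outside results.

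\medskip

\begin{center}
{\sc 1.2 Removing the ceiling.}
\end{center}

By considering random $r$-graphs with $m=\Theta(n^{\ell/(\ell-1)})$ hyperedges, Spiro and Verstra\"ete observed that the exponent in Theorem~\ref{thm:main} cannot be smaller than $r-1+(r-2)/(\ell-2)$. They conjectured that this value is correct.

\begin{conjecture}[{\cite[Conjecture 2]{SV}}]\label{conj:SV}
If $\ell\ge 3$, $r\ge 2$ and $m,n\ge 1$, then
\[ \N_m^r(n,\ell)\le \N_m^2(n,\ell)^{r-1+\frac{r-2}{\ell-2}}. \]
\end{conjecture}

Theorem~\ref{thm:main} covers the cases in which this exponent is an integer. As a by-product of our proof we obtain all but finitely many of the remaining values of $r$ for each $\ell$.

\begin{thm}\label{thm:frac}
Conjecture~\ref{conj:SV} holds whenever $r\ge \ell\ge 3$.
\end{thm}

For example, when $\ell=4$ and $r=5$ the exponent drops from $6$ to $11/2$. The closest result we know of is due to Nie~\cite{Nie}, who removed the same ceiling, for even $\ell$ and all $r$, from the upper bound in~\cite{SV} on subgraphs of large girth in random $r$-graphs. That result uses balanced supersaturation and containers rather than a comparison of $\N_m^r(n,\ell)$ with $\N_m^2(n,\ell)$.

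\medskip

\textbf{Notation}. We fix $m,n\ge 1$ and $\ell\ge 3$, and write $\cH^r$ for the set of $r$-graphs counted by $\N_m^r(n,\ell)$. A \emph{walk} of length $t$ from $x_0$ to $x_t$ in $H$ is a sequence $x_0,f_1,x_1,\ldots,f_t,x_t$ in which each $f_a$ is a hyperedge containing the vertices $x_{a-1}$ and $x_a$. We write $H-e$ for $H$ with the hyperedge $e$ deleted and all vertices kept.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

As in~\cite{SV}, we encode an $r$-graph by some of its projections. For $H\in\cH^r$ and $S\subseteq[r]$ with $|S|\ge 2$, form $H_S$ by replacing each hyperedge $\{v_1<\cdots<v_r\}$ with $\{v_s:s\in S\}$. No two hyperedges of $H$ share two vertices, so $H_S$ has $m$ edges, and a Berge cycle in $H_S$ gives one in $H$ on the same vertices. Hence $H_S\in\cH^{|S|}$.

Let $P$ consist of the $r-1+\lambda$ pairs
\[ \{i,i+1\}\ \text{ for } 1\le i<r, \qquad\quad \{1,j\}\ \text{ for } 3\le j\le r \text{ with } j\equiv r \pmod{\ell-2}. \]
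It suffices to show that the map $H\mapsto (H_S)_{S\in P}$ from $\cH^r$ to $(\cH^2)^{r-1+\lambda}$ is injective.

Suppose that distinct $H,H'\in\cH^r$ have the same image, and let $\{v_1<\cdots<v_r\}$ be a hyperedge of $H'$ but not of $H$. For each $\{a,b\}\in P$, the pair $v_av_b$ is an edge of $H'_{\{a,b\}}=H_{\{a,b\}}$, and so lies in a hyperedge of $H$. Take $e\in E(H)$ containing $v_1$ and $v_2$, and let $v_{i+1}$ be the first of $v_3,\ldots,v_r$ outside $e$. Let $j$ be the least integer with $j>i$ and $j\equiv r\pmod{\ell-2}$, so that $3\le j\le r$. Then
\[ v_i,\ v_{i+1},\ \ldots,\ v_j,\ v_1 \]
is a sequence of distinct vertices with $j-i+1\le \ell-1$ steps, each lying in a hyperedge of $H$. It starts in $e$, leaves $e$ immediately, and ends in $e$.

Follow the sequence until it first returns to $e$, say at $w\ne v_i$. Every step taken has an end outside $e$, so $H-e$ contains a walk from $v_i$ to $w$ of length at most $\ell-1$. A shortest such walk repeats no vertex or hyperedge, since a repetition gives a shortcut. Together with $e$ it forms a Berge cycle in $H$ of length at most $\ell$, a contradiction. \hfill $\blacksquare$

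\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

To avoid rounding, we apply the encoding above to $\ell$ positions at a time and average over the choice of positions. The averaging is done by Shearer's inequality, in the form of the product theorem of Chung, Graham, Frankl and Shearer.

\begin{prop}[\cite{CGFS}]\label{prop:shearer}
Let $A$ be a finite set of tuples $(x_j)_{j\in I}$ indexed by a finite set $I$, and for $S\subseteq I$ let $A|_S=\{(x_j)_{j\in S}:x\in A\}$. If each element of $I$ lies in at least $q\ge 1$ of the sets $S_1,\ldots,S_t\subseteq I$, then
\[ |A|^q\le \prod_{a=1}^t \bigl|A|_{S_a}\bigr|. \]
\end{prop}

This is often stated for families of sets, and the form above follows by identifying a tuple $x$ with the set $\{(j,x_j):j\in I\}$.

\medskip

We now prove Theorem~\ref{thm:frac}. Write $N=\N_m^2(n,\ell)$, and for $G\in\cH^2$ and $s\ge 3$ define
\[ \cH^s(G)=\{H\in\cH^s: H_{\{1,2\}}=G\}. \]
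For $\ell$-graphs, the set $P$ of Section~\ref{sec:main} consists of $\{1,2\}$ and $\ell-1$ other pairs. The injectivity proved there therefore gives
\begin{equation}\label{eq:fiber}
|\cH^\ell(G)|\le N^{\ell-1}.
\end{equation}

Fix $G\in \cH^2$ and let $I=\{3,\ldots,r\}$. If $H\in\cH^r(G)$, then each edge of $G$ lies in a unique hyperedge of $H$. For $j\in I$, let $x_j:E(G)\to[n]$ send each edge to the $j$th smallest vertex of that hyperedge. The tuple $(x_j)_{j\in I}$ determines $H$, so the set $A$ of all tuples arising in this way has size $|\cH^r(G)|$. If $S\subseteq I$ has size $\ell-2$, then $(x_j)_{j\in S}$ can be read off from $H_{\{1,2\}\cup S}$, which belongs to $\cH^\ell(G)$. Thus $\bigl|A|_S\bigr|\le N^{\ell-1}$ by \eqref{eq:fiber}.

Arrange $I$ in a circle, and for each $j\in I$ take the interval of $\ell-2$ elements starting at $j$. This is possible because $r\ge\ell$. These $r-2$ intervals cover each element of $I$ exactly $\ell-2$ times, so Proposition~\ref{prop:shearer} yields
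\[ |\cH^r(G)|^{\ell-2}\le N^{(\ell-1)(r-2)}. \]
Summing over the $N$ choices of $G$, we obtain
\[ \N_m^r(n,\ell)=\sum_{G\in\cH^2}|\cH^r(G)|\le N^{1+\frac{(\ell-1)(r-2)}{\ell-2}}=N^{r-1+\frac{r-2}{\ell-2}}, \]
as required. \hfill $\blacksquare$

\section{Concluding remarks}

$\bullet$ Theorems~\ref{thm:main} and~\ref{thm:frac} together show that for all $\ell,r\ge 3$ and $m,n\ge 1$,
\[ \N_m^r(n,\ell)\le \N_m^2(n,\ell)^{r-1+\max\left\{1,\frac{r-2}{\ell-2}\right\}}. \]
Our argument does not settle Conjecture~\ref{conj:SV} for $3\le r<\ell$, where a hyperedge has fewer than $\ell$ positions to average over.

\medskip

$\bullet$ In the notation of Section~\ref{sec:frac}, each $x_j$ is determined by $H_{\{1,2,j\}}\in\cH^3(G)$, so $|\cH^r(G)|\le|\cH^3(G)|^{r-2}$ for every $r\ge 3$. The remaining cases of Conjecture~\ref{conj:SV} would therefore follow from a positive answer to a question about $3$-graphs alone.

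\begin{problem}
For $\ell\ge 4$, does every $G\in\cH^2$ satisfy $|\cH^3(G)|\le \N_m^2(n,\ell)^{1+\frac{1}{\ell-2}}$?
\end{problem}

\end{document}
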